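\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ov}{\overline}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip\bigskip\noindent{\bf \thesection. #1}\nopagebreak\bigskip}
\newcommand{\subs}[1]{\bigskip\noindent{\it #1}\nopagebreak\medskip}
\newcommand{\pfof}[1]{\bigskip\noindent{\bf Proof of #1}\nopagebreak\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcounter{rmk}[section]
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bf Proof}]}{\end{trivlist}}
\newenvironment{remark}{\stepcounter{rmk}\begin{trivlist}\item[\hskip\labelsep{\bf Remark \thesection.\thermk}]}{\end{trivlist}}

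\begin{document}

\centerline{\bf CURVATURE EQUATIONS AND THE BERGMAN METRIC}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} \ Cheng's conjecture, now a theorem, says that the ball is the only smoothly bounded strongly pseudoconvex domain whose Bergman metric is Einstein. The same is known for constant scalar curvature. We consider the equation $F=\textrm{constant}$, where $F$ is an arbitrary scalar polynomial in the curvature and its covariant derivatives. We prove that this equation characterizes the ball for every $F$ outside two proper linear subspaces. If the boundary is spherical, it suffices that $F$ have nonzero linearization at the ball. The result covers the symmetric functions of the Ricci tensor, the traces of the Chern forms, the length of the curvature tensor and the scalar curvature of the Kobayashi-Fuks metric. The proof continues the Bergman kernel beyond the boundary until two of its poles cross.

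\bigskip
\noindent {\it Mathematics Subject Classification: 32A25 (Primary), 32T15, 32Q15 (Secondary)}

\sect{Introduction}

A long-standing problem in complex geometry is to decide when the Bergman metric, which is defined by function theory, can also solve a curvature equation. Let $\Omega$ be a relatively compact strongly pseudoconvex domain with smooth boundary in a Stein manifold of dimension $n \ge 2$. Cheng \cite{Cg} conjectured, for domains in $\C^n$, that the Bergman metric of $\Omega$ is Einstein only if $\Omega$ is biholomorphic to the unit ball $\B$. This was proved by Fu and Wong \cite{FuWo} and Nemirovskii and Shafikov \cite{NeSh2} for $n=2$, and by Huang and Xiao \cite{HuXi} in general. Huang and Li \cite{HuLi1} treated Stein manifolds.

The Einstein condition has lately been weakened. Huang and Li \cite{HuLi2} showed for $n \ge 3$ that constant scalar curvature makes every strongly pseudoconvex boundary point spherical, meaning that the boundary is locally CR equivalent to $\partial \B$ there. Li and Liu \cite{LiLu} deduce the Einstein equation from constant scalar curvature, and Ebenfelt and Ganguly \cite{EbGa} extend the rigidity to extremal metrics.

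These results depend on a special property of the scalar curvature: up to constants, it is the Laplacian of a global Ricci potential. For a general equation one may still hope to show that the boundary is spherical. The domain is then a quotient $\B/\Gamma$ \cite{NeSh1}, but nontrivial quotients occur even in $\C^n$ \cite{BuSh}. In the Einstein case they are excluded by the uniqueness of the complete Einstein metric. We know of no substitute for that uniqueness when the equation involves the whole curvature tensor. A similar difficulty appears in Barrett and Lee's comparison of the Bergman and Szeg\H{o} metrics \cite{BaLe}, where the domain is assumed simply connected.

Here we exclude the quotients by an argument which uses neither ellipticity nor a maximum principle. It applies to equations of any order, and it settles the analogue of Cheng's conjecture for a generic curvature equation.

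To give the statements we need some notation. In local coordinates the Bergman metric is $g_{i \bar j} = \partial_i \partial_{\bar j} \log K$, where $K$ is the Bergman kernel. Let $\omega$ be its K\"ahler form and $\mathrm{Rm}$ its curvature tensor, and put
$$\Rc_{i \bar j} = - \partial_i \partial_{\bar j} \log \det g, \qquad S = g^{i \bar j} \Rc_{i \bar j}, \qquad \Delta = g^{i \bar j} \partial_i \partial_{\bar j}.$$
On the ball, $\Rc = -g$. A \emph{curvature invariant} is a linear combination $F$ of complete contractions of tensor products of $\mathrm{Rm}$ and its covariant derivatives, constants being allowed. We call $F$ \emph{nondegenerate} if its linearization at the Bergman metric of the ball, as an operator on K\"ahler potentials, is not the zero operator. For instance, $S$ is nondegenerate.

\begin{theorem} \label{thm1}
Suppose that $\partial \Omega$ is spherical. If some nondegenerate curvature invariant of the Bergman metric is constant, then $\Omega$ is biholomorphic to the ball.
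\end{theorem}

One further linear condition on $F$ removes the hypothesis on the boundary.

\begin{theorem} \label{thm2}
For each $n \ge 2$ there is a linear functional $\ell$ on the curvature invariants, with $\ell(S) \neq 0$, which has the following property. If $F$ is nondegenerate and $\ell(F) \neq 0$, then $F$ is constant for the Bergman metric of $\Omega$ if and only if $\Omega$ is biholomorphic to the ball.
\end{theorem}

Thus for any $F$, the equation $F + \lambda S = \textrm{constant}$ characterizes the ball for all but at most two values of $\lambda$. The conditions can be checked for the classical invariants. Let $\sigma_k$ be the $k$th elementary symmetric function of the Ricci eigenvalues and $c_k$ the $k$th Chern form. The Kobayashi-Fuks metric is $\tilde g = (n+1) g - \Rc$, which is positive definite by \cite{Ko}.

\begin{theorem} \label{thm3}
Each of the following conditions on the Bergman metric holds if and only if $\Omega$ is biholomorphic to the ball:
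\begin{enumerate}
\item[(i)] $\sigma_k$ is constant, for some $1 \le k \le n$.
\item[(ii)] $c_k \wedge \omega^{n-k}/\omega^n$ is constant, for some $1 \le k \le n$.
\item[(iii)] $|\mathrm{Rm}|$ is constant.
\item[(iv)] $\sigma_{k+1} - \Delta \sigma_k$ is constant, for some $1 \le k \le n-1$ with $(n,k) \neq (3,2)$.
\item[(v)] The Kobayashi-Fuks metric has constant scalar curvature.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=1$, (i) and (ii) are the known case of constant scalar curvature. For $k=n$, (ii) says that the Gauss-Bonnet integrand is constant. Condition (iv) is the Euler-Lagrange equation of the functional $E_k$ of Chen and Tian \cite{ChTi}, and (v) contains the analogue of Cheng's conjecture for $\tilde g$. We do not settle (iv) when $(n,k)=(3,2)$. There $\ell(F)=0$, and we obtain the conclusion only for spherical boundaries, from Theorem \ref{thm1}.
\end{remark}

\begin{remark}
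Nondegeneracy cannot simply be dropped from Theorem \ref{thm1}. Write $z=(z',z_n)$. The Burns-Shnider domain \cite{BuSh}
$$\{ |z'|^2 < \sin \log |z_n|, \ \ 1 < |z_n| < e^{\pi} \}$$
has spherical boundary and is not simply connected. Every point is fixed by a copy of $U(n-2)$. So for $n \ge 4$ the Ricci tensor has a repeated eigenvalue everywhere, and its discriminant is a constant curvature invariant.
\end{remark}

Section 2 collects the facts we need about curvature invariants and ball quotients. Theorem \ref{thm1} is proved in section 3. We do not assume that the Poincar\'e series for the kernel of $\B/\Gamma$ converges. Instead we show that the kernel continues meromorphically outside the ball, with the poles which that series predicts. A recurrence argument, similar to the closing lemma for geodesic flows, gives a point where exactly two poles meet, and rescaling there contradicts the linearized equation. For finite groups the series is a finite sum, and the Einstein equation has been studied through it in \cite{HuLi1}, \cite{GaSa}.

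In section 4 we prove Theorem \ref{thm2}. Here we follow the use of Fefferman's expansion in \cite{FuWo}, \cite{HuXi}, \cite{HuLi2}, together with Pinchuk's scaling method. Section 5 contains the proof of Theorem \ref{thm3}.

\sect{Properties of curvature invariants and ball quotients}

\subs{2.1 The Siegel domain}

\noindent
For $z, w \in \C^n$ set
$$\rho(z,w) = \frac{z_n - \ov{w}_n}{2i} - \sum_{j<n} z_j \ov{w}_j, \qquad \rho(z) = \rho(z,z) = \im z_n - |z'|^2.$$
Then
\begin{equation} \label{eqre}
2\, \re \rho(z,w) = \rho(z) + \rho(w) + |z'-w'|^2.
\end{equation}
The domain $D = \{ \rho>0\}$ is projectively equivalent to $\B$. Its Bergman kernel is $C_n \rho(z,w)^{-n-1}$ with $C_n>0$. The dilations $\delta_t(z) = (tz', t^2 z_n)$ are automorphisms of $D$. We put $z_* = (0,i)$ and write $\Delta_0$ for the Bergman Laplacian of $D$. A direct calculation gives
\begin{equation} \label{eqind}
\Delta_0\, \rho^s = \frac{s(s-n)}{n+1}\, \rho^s.
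\end{equation}
The constant value of a curvature invariant $F$ on the ball is denoted by $F^0$.

\subs{2.2 Polarization}

\noindent
Write $F[K]$ for the value of $F$ on the metric $\partial \dbar \log K$. In coordinates this is a polynomial in $K$ and its derivatives, divided by powers of $K$ and of the differential polynomial $K^{n+1} \det g$. Hence $F[K]$ makes sense wherever these two quantities are nonzero, without any positivity. It also makes sense for functions $K(z,w)$ holomorphic in $(z, \ov w)$, with $\ov w$ in place of $\ov z$. The formulas for the curvature and its derivatives are tensorial in the barred and unbarred indices separately. So $F[K]$ transforms as a scalar under independent holomorphic changes of $z$ and of $\ov w$. It is unchanged when $K$ is multiplied by nonvanishing holomorphic factors $a(z) b(\ov w)$.

\subs{2.3 The linearization}

\noindent
The differential operator
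$$L_F\, v = \left. \frac{d}{dt} \right|_{t=0} F[\rho^{-n-1} e^{tv}]$$
commutes with $\mathrm{Aut}(D)$. As the ball is two-point homogeneous, $L_F = p_F(\Delta_0)$ for a polynomial $p_F$ (see \cite{He}, Chapter II). Nondegeneracy means that $p_F \neq 0$.

Let $f = \log (\det g/K)$, up to an additive constant. Then
\begin{equation} \label{eqf}
\Rc = - g - \partial \dbar f, \qquad S = -n - \Delta f.
\end{equation}
On the ball $f$ is constant, and its linearization is $\Delta_0 - 1$. Thus $p_S(x) = -x(x-1)$.

\begin{lemma} \label{lemdiv}
For every $F$ there is a polynomial $q_F$, depending linearly on $F$, such that $F - q_F(\Delta) S$ has zero linearization at the ball.
\end{lemma}
\begin{proof}
Since $L_F$ kills constants, $p_F(0)=0$. The kernels $(1-e^t|z|^2)^{-n-1}$ define metrics locally isometric to that of $\B$. Hence $L_F$ kills $v = (n+1)|z|^2/(1-|z|^2)$. For these kernels $f = nt + \textrm{constant}$, so $(\Delta_0 - 1) v = n$, and $v+n$ is an eigenfunction of $\Delta_0$ with eigenvalue $1$. It follows that $p_F(1)=0$, and we take $q_F = p_F/p_S$. Q.E.D.
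\end{proof}

\subs{2.4 Domains with spherical boundary}

\noindent
Suppose that $\partial \Omega$ is spherical. The uniformization theorem of Nemirovskii and Shafikov \cite{NeSh1} says that a strongly pseudoconvex Stein domain with spherical boundary is covered by the ball. (The boundary may be taken real analytic, by attaching a collar with the spherical charts.) Let $\pi : \B \rightarrow \Omega = \B/\Gamma$ be the covering. The group $\Gamma$ is discrete and torsion free. Let $\Lambda \subset \partial \B$ be its limit set and $\Sigma = \partial \B \setminus \Lambda$. Then $\Gamma$ acts properly discontinuously on $\B \cup \Sigma$. The next lemma is known (cf.\ \cite{BuSh}, \cite{NeSh1}), but we include a proof.

\begin{lemma} \label{lemcc}
The set $\Sigma$ is nonempty, $(\B \cup \Sigma)/\Gamma$ is compact, and $\pi$ extends to a local diffeomorphism $\B \cup \Sigma \rightarrow \ov \Omega$.
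\end{lemma}
\begin{proof}
By Lewy extension, each point of $\partial \Omega$ has a one-sided neighborhood parametrized by a biholomorphism $\iota$ from $\B \cap U$. Here $U$ is a small ball centered on $\partial \B$, and $\iota$ is a diffeomorphism up to $\partial \B \cap U$. Lift $\iota$ to $h : \B \cap U \rightarrow \B$.

Let $u<0$ be a plurisubharmonic defining function of $\Omega$. The Hopf lemma gives $-u(\pi(\zeta)) \ge c(1-|\zeta|)$ on $\B$. So, after shrinking $U$, we have $1-|h(z)| \le C(1-|z|)$. The Schwarz lemma then gives $|dh| \le C (1-|z|)^{-1/2}$. Hence $h$ extends continuously and induces a nonconstant CR map from $\partial \B \cap U$ to $\partial \B$. Such a map is smooth \cite{PiTs}, and is therefore the restriction of an automorphism of $\B$ \cite{Al}.

Thus $\pi$ extends diffeomorphically near $h(\partial \B \cap U)$. This set lies in $\Sigma$, because $\pi$ is injective near it. Covering $\partial \Omega$ by finitely many such charts, we find a compact set in $\B \cup \Sigma$, near which $\pi$ extends, whose $\Gamma$-translates cover $\B$. By proper discontinuity their union is closed in $\B \cup \Sigma$, so it is all of $\B \cup \Sigma$. Q.E.D.
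\end{proof}

In other words, $\Gamma$ is convex cocompact. We will use two standard consequences \cite{Bo}. First, every $\gamma \neq 1$ in $\Gamma$ is loxodromic. Its matrix is diagonalizable, and up to a common factor its eigenvalues are $e^{l}$, $e^{-l}$ with $l>0$, together with $n-1$ numbers of modulus one. Second, every limit point is conical: a geodesic ray ending there projects to a ray which returns to a fixed compact subset of $\Omega$ at arbitrarily large times.

\sect{Rigidity for spherical boundaries}

Suppose that $\partial \Omega$ is spherical and $\Gamma \neq 1$. Then $\Gamma$ is infinite and $\Lambda$ is nonempty. Identify $\B$ with $D$ so that the point at infinity lies in $\Sigma$. Now $\Lambda$ is a compact subset of $\partial D \subset \C^n$. Moving a point where $\re z_1$ is largest on $\Lambda$ to the origin by a Heisenberg translation, we may assume that
$$0 \in \Lambda \subset \{ \re z_1 \le 0 \}.$$
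Define
$$W = \{ w \in \C^n \ : \ \re w_1 > 0, \ \ \rho(w) + (\re w_1)^2 > 0 \}.$$
This open set is convex and invariant under the dilations. It meets $D$, and it also contains points outside $\ov D$. Let $K(z,w)$ denote the pullback of the Bergman kernel of $\Omega$ to $D \times D$. Theorem \ref{thm1} rests on two lemmas.

\begin{lemma} \label{lemcont}
The function $K(z,w)$ extends from $D \times (W \cap D)$ to $D \times W$, meromorphically in $(z, \ov w)$. The hypersurfaces $\{ \rho(\gamma z, w) = 0 \}$, for $\gamma \in \Gamma$, form a locally finite family in $D \times W$. Near any point of $D \times W$,
$$K(z,w) - C_n \sum_{\gamma} \frac{\det \gamma'(z)}{\rho(\gamma z, w)^{n+1}}$$
is holomorphic in $(z, \ov w)$, where the sum is over those $\gamma$ whose hypersurface contains the point.
\end{lemma}

\begin{lemma} \label{lemcross}
There exist $\gamma \neq 1$ in $\Gamma$ and $(z,w) \in D \times W$ such that
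$$\rho(z,w) = \rho(\gamma z, w) = 0, \qquad \rho(\beta z, w) \neq 0 \ \textrm{ for all } \beta \in \Gamma \setminus \{ 1, \gamma \}.$$
\end{lemma}

We first deduce the theorem from them.

\pfof{Theorem \ref{thm1}}

Assume that $\Gamma \neq 1$ and that $F[K]$ is constant. We will show that $p_F=0$. After clearing denominators, the equation is a polynomial identity in the derivatives of $K$ on the diagonal. It therefore holds on $D \times D$, and by Lemma \ref{lemcont} on $D \times W$.

Introduce homogeneous coordinates: the column vector $x = (1,z)$, and the row vector $y$, affine in $\ov w$, for which $yx = \rho(z,w)$. Represent $\gamma$ by a matrix of determinant one. Then
$$\det \gamma'(z)\, \rho(\gamma z, w)^{-n-1} = (y \gamma x)^{-n-1}.$$
Near the point given by Lemma \ref{lemcross} we thus have
\begin{equation} \label{eqtwo}
K = C_n (yx)^{-n-1} \left( 1 + \left( \frac{yx}{y \gamma x} \right)^{n+1} + (yx)^{n+1} H \right),
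\end{equation}
with $H$ holomorphic. At this point $yx = y \gamma x = 0$. Also $y \gamma^2 x \neq 0$, since $\gamma^2 \notin \{1, \gamma\}$.

Make a linear change of $x$, and the dual change of $y$, so that the point becomes $x = (1, 0, \ldots, 0)$, $y = (0, \ldots, 0, 1)$. We work in the affine charts $x_0 = y_n = 1$. This is allowed by section 2.2, and it preserves the form of (\ref{eqtwo}). The entries of $\gamma$ now satisfy
$$\gamma_{n0} = 0, \qquad \kappa := \sum_{0<j<n} \gamma_{nj} \gamma_{j0} = (\gamma^2)_{n0} \neq 0.$$
Let $N$ be the matrix with $N_{nj} = \gamma_{nj}$ and $N_{j0} = \gamma_{j0}$ for $0<j<n$, and with all other entries zero. Then $y N^2 x = \kappa$ in our charts. Consider the substitution
$$x \mapsto (1, s x_1, \ldots, s x_{n-1}, s^2 x_n), \qquad y \mapsto (s^2 y_0, s y_1, \ldots, s y_{n-1}, 1).$$
It takes $yx$ to $s^2\, yx$, and $y \gamma x$ to $s\, yNx + O(s^2)$. Put $\tau = yNx/yx$. Up to a constant factor, (\ref{eqtwo}) becomes
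$$K_s = (yx)^{-n-1} \left( 1 + s^{n+1} \tau^{-n-1} + O(s^{n+2}) \right) \qquad (s \rightarrow 0).$$
This holds uniformly on compact subsets of $\{ yx \neq 0,\ yNx \neq 0\}$, and so with all derivatives. Hence
$$F[K_s] = F^0 + s^{n+1} p_F(\Delta_0)\, \tau^{-n-1} + O(s^{n+2}).$$
The left hand side is a constant independent of $s$. Therefore
\begin{equation} \label{eqlin}
p_F(\Delta_0)\, \tau^{-n-1} = 0.
\end{equation}

On functions homogeneous of degree zero in both $x$ and $y$, the polarized Laplacian is
$$\Delta_0 = - \frac{yx}{n+1} \sum_{j=0}^n \frac{\partial^2}{\partial x_j \partial y_j}.$$
Moreover
$$yx \sum_{j=0}^n \frac{\partial \tau}{\partial x_j} \frac{\partial \tau}{\partial y_j} = \frac{y N^2 x}{yx} - \tau^2.$$
In our charts $yNx$ is a nonzero linear function. Along its zero set, away from $\{yx=0\}$, the last expression equals $\kappa/yx \neq 0$. So $\Delta_0$ raises the order of a pole along this hyperplane by exactly two. If $p_F$ were nonzero of degree $d$, the left hand side of (\ref{eqlin}) would have a pole of order exactly $n+1+2d$. Hence $p_F=0$. Q.E.D.

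\pfof{Lemma \ref{lemcont}}

It is enough to continue $K$ to $D \times W_0$, where $W_0$ is any relatively compact convex open subset of $W$ meeting $D$. By (\ref{eqre}) there is an $\epsilon>0$ such that
\begin{equation} \label{eqsep}
|\rho(z,w)| \ge \epsilon, \quad |w_1 - z_1| \ge \epsilon \qquad \textrm{for } w \in W_0, \ z \in \ov D, \ \re z_1 \le \epsilon.
\end{equation}
Choose a real $\theta \in C^{\infty}_c(\C^n)$ which equals $1$ near $\Lambda$ and is supported in $\{ \re z_1 < \epsilon \}$. Put $\chi = 1-\theta$. If $\rho(\gamma z, w)=0$ with $w \in W_0$, then $\chi = 1$ near $\gamma z$. For $z$ in a compact subset of $D$, all but finitely many of the functions $\chi(\gamma z)$ vanish. This proves the local finiteness.

A closed subset of $\ov D$ which misses $\Lambda$ becomes compact in $D \cup \Sigma$ when the point at infinity is added. So $\pi$ has bounded multiplicity on it. Consequently, if $\phi$ belongs to the space $A^2(\Omega)$ of square integrable holomorphic $n$-forms and $\pi^* \phi = u\, dz$, then $u$ is square integrable outside every neighborhood of $\Lambda$. Also the pushforward $\pi_*$ is bounded on $L^2$ forms of type $(n,0)$ supported in $\mathrm{supp}\, \chi$. We normalize norms so that $\|u\,dz\|^2 = \int |u|^2 dV$.

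We need a reproducing formula which does not see $\Lambda$. It is a simple case of the weighted formulas of \cite{BeAn}. We claim that, for $u$ as above and $w \in W_0 \cap D$,
\begin{equation} \label{eqrep}
u(w) = \int_D u\, \ov{a_w}\, dV, \qquad \ov{a_w(z)} = \frac{C_n}{\rho(w,z)^{n+1}} \left( \chi(z) + \frac{\rho(z)\, Y\chi (z)}{w_1 - z_1} \right),
\end{equation}
where $Y = \partial/\partial \ov z_1 - 2i w_1\, \partial/\partial \ov z_n$. Indeed $Y \rho(w,z) = 0$ and $Y \rho(z) = w_1 - z_1$. So on the support of $\theta$,
$$\frac{u}{\rho(w,z)^{n+1}} = Y \left( \frac{u\, \rho(z)}{(w_1 - z_1)\, \rho(w,z)^{n+1}} \right).$$
Suppose first that $u \in L^2(D)$ is holomorphic near $\ov D$. Insert $1 = \chi + \theta$ in the reproducing formula of $D$, and integrate the second term by parts. There is no boundary term, because $\rho=0$ on $\partial D$. This gives (\ref{eqrep}). In general, apply this case to $u(z', z_n + it)$ with $t>0$. These functions converge to $u$ in $L^2(D \cap \mathrm{supp}\, \chi)$ as $t \rightarrow 0$, and the claim follows.

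Let $P$ be the Bergman projection of $\Omega$. By (\ref{eqrep}), the element of $A^2(\Omega)$ representing $\phi \mapsto u(w)$ is $k_w = P \pi_* (a_w\, dz)$, and $K(z,w)\, dz = \pi^* k_w$. Write $a_w = C_n \chi\, \rho(z,w)^{-n-1} + b_w$, and set
$$s_w = \pi_* \left( \frac{C_n \chi\, dz}{\rho(z,w)^{n+1}} \right), \qquad \alpha_w = \pi_* \left( \frac{C_n \dbar \chi \wedge dz}{\rho(z,w)^{n+1}} \right).$$
Both $b_w$ and $\dbar \chi$ are supported in $\mathrm{supp}\, d\theta$. By (\ref{eqsep}) and Lemma \ref{lemcc}, the forms $\pi_*(b_w\, dz)$ and $\alpha_w$ are therefore defined and square integrable for \emph{every} $w \in W_0$, with respect to a smooth metric on $\ov\Omega$. They depend antiholomorphically on $w$, and $\dbar \alpha_w = 0$.

By H\"ormander's theorem \cite{Ho}, there is a bounded operator $T$ taking a $\dbar$-closed $L^2$ form of type $(n,1)$ on $\Omega$ to its $\dbar$-primitive orthogonal to $A^2(\Omega)$. For $w \in W_0 \cap D$ we have $\dbar s_w = \alpha_w$, and so $P s_w = s_w - T \alpha_w$. Thus $k_w = s_w + e_w$, where
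$$e_w = P \pi_* (b_w\, dz) - T \alpha_w$$
is an antiholomorphic $L^2$-valued function on all of $W_0$, with $\dbar e_w = -\alpha_w$. Pulling back, we find
$$K(z,w)\, dz = C_n \sum_{\gamma \in \Gamma} \chi(\gamma z) \frac{\det \gamma'(z)}{\rho(\gamma z, w)^{n+1}}\, dz + \pi^* e_w.$$
The right hand side defines the continuation. Near a given point of $D \times W_0$, remove the terms whose denominators vanish at that point. In these terms $\chi(\gamma z) = 1$. What remains is antiholomorphic in $w$, with values in $L^2_{\mathrm{loc}}$, and is killed by $\dbar_z$. Hence it is holomorphic in $(z, \ov w)$. Q.E.D.

\pfof{Lemma \ref{lemcross}}

We begin by making two of the hypersurfaces meet. The curve $\delta_t z_*$, $t \rightarrow 0$, is a geodesic ray ending at the conical limit point $0$. So there are $t_j \rightarrow 0$ and $\gamma_j \in \Gamma$ such that $\gamma_j^{-1} \delta_{t_j}$ converges in $\mathrm{Aut}(D)$. Choose $k=k(j)>j$ so that $s = t_k/t_j \rightarrow 0$ as $j \rightarrow \infty$. Put
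$$\gamma = \gamma_k \gamma_j^{-1}, \qquad \eta = \delta_{t_k}^{-1}\, \gamma\, \delta_{t_j}.$$
Then $\eta$ tends to the identity. Let $a = (1, 0, \ldots, 0, 2i) \in D$ and $b = \delta_s \eta a$. We have
$$\gamma\, \delta_{t_j} a = \delta_{t_j} b, \qquad b_1 = s + o(s), \qquad b_n = O(s^2).$$
In particular $\gamma \neq 1$ for large $j$. The equations $\rho(a,v) = \rho(b,v) = 0$ are solved by $v = (v_1, 0, \ldots, 0, v_n)$, where
$$\ov v_1 = \frac{1 - b_n/(2i)}{1 - b_1} = 1 + s + o(s), \qquad v_n = 2i(v_1 - 1).$$
For this point
$$\rho(v) + (\re v_1)^2 = 2(\re v_1 - 1) - (\im v_1)^2 = 2s + o(s).$$
Fix $j$ so large that $v \in W$ and $\gamma \neq 1$. Then $z = \delta_{t_j} a \in D$ and $w = \delta_{t_j} v \in W$ satisfy $\rho(z,w) = \rho(\gamma z, w) = 0$.

Next we show that, in homogeneous coordinates,
\begin{equation} \label{eqwedge}
x \wedge \gamma x \wedge \beta x \not\equiv 0 \qquad \textrm{for every } \beta \in \Gamma \setminus \{1, \gamma\}.
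\end{equation}
Suppose that the product vanishes identically. Let $e_+$ and $e_-$ be the eigenvectors of $\gamma$ corresponding to the ends of its axis. Their eigenvalues $\lambda_{\pm}$ are simple. Differentiating at $x = e_+$ gives
$$e_+ \wedge (\gamma - \lambda_+) \xi \wedge \beta e_+ = 0 \qquad \textrm{for all } \xi \in \C^{n+1}.$$
The vectors $(\gamma - \lambda_+)\xi$ fill a complement to $\C e_+$, of dimension $n \ge 2$. Hence $\beta e_+ \in \C e_+$, and likewise $\beta e_- \in \C e_-$.

The subgroup of $\Gamma$ fixing both ends acts freely and properly on the axis by translations, so it is infinite cyclic. Thus $1, \gamma, \beta$ are powers of a generator, with distinct exponents $k_1<k_2<k_3$ in some order. Normalize the generator to have eigenvalues $e^l$, $e^{-l}$ and, among the others, $\nu$ with $|\nu|=1$. Take for $x$ the sum of three corresponding eigenvectors. The determinant with rows $(e^{k_j l}, e^{-k_j l}, \nu^{k_j})$ must then vanish, that is,
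$$\nu^{k_2} \sinh (k_3-k_1)l = \nu^{k_1} \sinh (k_3-k_2)l + \nu^{k_3} \sinh (k_2 - k_1) l.$$
This contradicts the inequality $\sinh(p+q) > \sinh p + \sinh q$ for $p,q>0$, and proves (\ref{eqwedge}).

By local finiteness, only finitely many $\beta$ need be considered near $(z,w)$. Using (\ref{eqwedge}), move $x$ slightly so that none of these $\beta x$ lies in the span of $x$ and $\gamma x$. The vectors $x$ and $\gamma x$ are independent, so their common annihilator varies continuously. We may choose $y$ in it, close to its original value, with $y \beta x \neq 0$ for each such $\beta$. Q.E.D.

\sect{Sphericity of the boundary}

In this section we construct the functional $\ell$ and prove Theorem \ref{thm2}. All calculations are local at the boundary. There $K$ differs by a function smooth up to the boundary from the kernel of a strongly pseudoconvex domain in a coordinate chart (\cite{HuLi1}, Proposition 3.1). So Fefferman's expansion \cite{Fe1} applies.

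Give $z'$ weight one and $z_n$ weight two, and write $O_k$ for terms of weight at least $k$. By Chern and Moser \cite{CnMo}, at each $\xi \in \partial \Omega$ there are holomorphic coordinates in which $\Omega$ is
\begin{equation} \label{eqnormal}
\rho(z) - A(z', \ov{z}') + O_5 > 0,
\end{equation}
with $A$ a real trace-free polynomial of bidegree $(2,2)$. If $n \ge 3$, the boundary is spherical exactly when $A=0$ at every point. If $n=2$ then $A$ always vanishes, and a different test is needed.

\begin{lemma} \label{lemhigh}
Let $n \ge 3$. There is a linear functional $\ell$, depending only on $n$, with $\ell(S)<0$, such that in the coordinates (\ref{eqnormal}),
$$F[K](\delta_t z_*) = F^0 + \ell(F)\, \|A\|^2\, t^4 + o(t^4) \qquad (t \rightarrow 0).$$
\end{lemma}

\begin{lemma} \label{lemlow}
Let $n=2$, and put $k_m = \rho^{-3} - \rho^m$. If $F[K]$ is constant and $\partial \Omega$ is not spherical, then $F[k_m]$ is constant, where defined, for $m=0$ or for $m=1$.
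\end{lemma}

Let us see how these give Theorem \ref{thm2}. For $n=2$ we define $\ell(F) = F[\rho] - F^0$. Here $\partial \dbar \log \rho$ is $-1/3$ times the metric of the ball, so $F[\rho]$ is a constant. If $F$ is a homogeneous polynomial of degree $d$ in $\mathrm{Rm}$, then
\begin{equation} \label{eql2}
\ell(F) = ((-3)^d - 1) F^0.
\end{equation}
In particular $\ell(S) \neq 0$. As $t \rightarrow 0$ we have, in $C^{\infty}_{\mathrm{loc}}(D)$,
$$t^6\, k_m(\delta_t z) \rightarrow \rho(z)^{-3}, \qquad t^{-2}\, k_m (z_* + \delta_t z) \rightarrow -(3+m) \rho(z).$$
So $F[k_m]$ has both $F^0$ and $F[\rho]$ as limiting values, and it is nonconstant if $\ell(F) \neq 0$.

Thus in every dimension, if $\ell(F) \neq 0$ and $F[K]$ is constant, the boundary is spherical. If $F$ is also nondegenerate, $\Omega$ is the ball by Theorem \ref{thm1}. The converse holds because the ball is homogeneous. This proves Theorem \ref{thm2}, subject to the two lemmas.

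\pfof{Lemma \ref{lemhigh}}

For a defining function $r$, positive inside, let $J(r) = 4 r^{n+1} \det (- \partial \dbar \log r)$. This is Fefferman's Monge-Amp\`ere operator, normalized so that $J(\rho)=1$. Since $A$ is trace-free, every defining function of the form (\ref{eqnormal}) has $J = 1 + O_3$. Fefferman's iteration \cite{Fe2} multiplies a defining function first by $J^{-1/(n+1)}$ and then by factors $1 + c(1-J)$. It therefore yields $r$ with
$$r = \rho - A + O_5, \qquad J(r) = 1 + O(r^{n+1}).$$
For such an $r$,
$$K = C_n r^{-n-1} \left( 1 + a r^2 + \psi\, r^{n+1} \log r \right),$$
where $a$ and $\psi$ are smooth up to the boundary, and $a(\xi)$ is a positive dimensional constant times $\|A\|^2$. See \cite{Gr}, \cite{HiKoNa}, or the statement in section 3 of \cite{BaLe}.

Put $r_t = t^{-2} r \circ \delta_t$ and $K_t = C_n^{-1} t^{2n+2} K \circ \delta_t = r_t^{-n-1} e^{v_t}$. All the estimates below hold in $C^{\infty}_{\mathrm{loc}}(D)$. We have
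$$r_t = \rho - t^2 A + O(t^3), \qquad J(r_t) = 1 + O(t^{2n+2}), \qquad v_t = t^4 a(\xi) \rho^2 + o(t^4),$$
and hence
\begin{equation} \label{eqKt}
\log K_t = -(n+1) \log \rho + (n+1) t^2 A/\rho + O(t^3).
\end{equation}
Let $h_t = -(n+1) \partial \dbar \log r_t$. Up to a constant, the function $f$ of (\ref{eqf}) for $K_t$ is
$$f_t = \log J(r_t) + \log \frac{\det (h_t + \partial \dbar v_t)}{\det h_t} - v_t.$$
By (\ref{eqind}), $\Delta_0 \rho^2 = \mu \rho^2$ with $\mu = -2(n-2)/(n+1) < 0$. Therefore
\begin{equation} \label{eqft}
f_t = t^4 a(\xi) (\mu - 1) \rho^2 + o(t^4), \quad \Rc + g = O(t^4), \quad S + n = - t^4 a(\xi) \mu (\mu-1) \rho^2 + o(t^4).
\end{equation}
This proves the required expansion for the invariants $q(\Delta) S$, with $\ell(S)<0$ and $\ell(q(\Delta) S) = q(\mu) \ell(S)$.

By Lemma \ref{lemdiv}, it remains to treat an $F$ whose linearization is zero. Taylor's formula and (\ref{eqKt}) give
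$$F[K_t](z_*) = F^0 + t^4 Q_F(A) + O(t^5),$$
where $Q_F$ is a quadratic form depending linearly on $F$. It is invariant under $U(n-1)$, which fixes $z_*$. The complex trace-free polynomials of bidegree $(2,2)$ form an irreducible representation of $U(n-1)$. Hence $Q_F$ is a multiple of $\|A\|^2$. Q.E.D.

\pfof{Lemma \ref{lemlow}}

Write $K = \varphi\, r^{-3} + \psi \log r$, with $\varphi$ and $\psi$ smooth up to the boundary and $\varphi>0$ there. A theorem of Burns and Graham (\cite{Gr}, Theorem 3.2) says that the boundary is spherical on any open set along which $\psi = O(r^2)$. So there are $\xi \in \partial \Omega$ and $m \in \{0,1\}$ such that $\psi = r^m \psi_0$ near $\xi$, with $\psi_0$ smooth and $\psi_0(\xi) \neq 0$. We use the coordinates and the defining function (\ref{eqnormal}) at $\xi$.

Let $c$ be the constant value of $F[K]$, and let $\mathcal{P}$ be the numerator of $F - c$, as in section 2.2. Adding $\lambda \psi$ to $K$ amounts to replacing $\log r$ by $\log r + \lambda$. So for every constant $\lambda$,
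$$\mathcal{P}[K + \lambda \psi] = r^{-M} \sum_{j=0}^d b_j\, (\log r + \lambda)^j,$$
where $M$ is an integer and the $b_j$ are smooth up to the boundary and independent of $\lambda$. The sum vanishes when $\lambda=0$. The functions $r^p (\log r)^j$ have distinct orders of growth, so every $b_j$ vanishes to infinite order on the boundary. This observation is due to Fu and Wong \cite{FuWo}.

Now take $\lambda_t = - t^{-6-2m} \varphi(\xi)/\psi_0(\xi)$. Then
$$t^6 (K + \lambda_t \psi) \circ \delta_t \rightarrow \varphi(\xi)\, k_m \qquad \textrm{in } C^{\infty}_{\mathrm{loc}}(D).$$
Fix $z \in D$ at which $F[k_m]$ is defined. At the point $\delta_t z$, the denominator of $F[K + \lambda_t \psi]$ is bounded below in absolute value by a fixed power of $t$. The numerator $\mathcal{P}[K + \lambda_t \psi]$ is $O(t^p)$ for every $p$. Letting $t \rightarrow 0$ gives $F[k_m](z) = c$. Q.E.D.

\sect{The classical curvature equations}

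We now prove Theorem \ref{thm3}. Each of the five conditions holds on the ball, so only the other implication is needed.

\pfof{Theorem \ref{thm3}, (i)--(iii)}

In these cases $F$ is a homogeneous invariant polynomial in $\mathrm{Rm}$, of some degree $d \ge 1$. Let $R_0$ be the curvature tensor of the ball in a unitary frame. We use the following algebraic fact.

\begin{lemma} \label{lemalg}
For each $F$ in (i)--(iii) we have $F^0 \neq 0$. Moreover there is a $b \ge 0$ such that, for every K\"ahler curvature tensor $\mathcal{B}$ with zero Ricci contraction,
$$F(R_0 + \mathcal{B}) = F^0 (1 + b |\mathcal{B}|^2) + O(|\mathcal{B}|^3) \qquad (\mathcal{B} \rightarrow 0).$$
\end{lemma}
\begin{proof}
For $\sigma_k$ take $b=0$. For $|\mathrm{Rm}|^2$ use the orthogonality of $R_0$ and $\mathcal{B}$. For the Chern forms, regard a curvature tensor as a matrix of $(1,1)$-forms, normalized so that the total Chern form is $\det(I + \mathrm{Rm})$. In a unitary coframe $\theta^j$ we have $R_0 = \lambda (\omega I + E)$, with $\lambda<0$ and $E^j_k = i\, \theta^j \wedge \ov{\theta}^k$. Here $\mathrm{tr}\, E = \omega$ and $E^2 = -\omega E$, so $\det(I + \nu E) = (1 - \nu \omega)^{-1}$. The Bianchi identity gives $\mathcal{B} E = 0$. Hence
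$$\det (I + R_0 + \mathcal{B}) = \det \big( (1 + \lambda \omega) I + \mathcal{B} \big) \det \left( I + \frac{\lambda E}{1 + \lambda \omega} \right) = \sum_{j=0}^n c_j(\mathcal{B}) (1 + \lambda \omega)^{n+1-j}.$$
The part of degree $(k,k)$ is $\sum_j \binom{n+1-j}{k-j} (\lambda \omega)^{k-j} c_j(\mathcal{B})$. Now $c_1(\mathcal{B})=0$. The entries of $\mathcal{B}$ are primitive, so $c_2(\mathcal{B}) \wedge \omega^{n-2}$ is a positive multiple of $|\mathcal{B}|^2 \omega^n$. Since $\lambda^k$ and $\lambda^{k-2}$ have the same sign, the lemma follows. Q.E.D.
\end{proof}

The differential of $F$ at $R_0$ is an invariant linear function of the curvature, and so a multiple of $S$. By Euler's identity the multiple is $-d F^0/n$, which is nonzero. Thus $F$ is nondegenerate. If $n=2$, then $\ell(F) \neq 0$ by (\ref{eql2}).

Let $n \ge 3$. By (\ref{eqKt}) and (\ref{eqft}), the curvature of $K_t$ is $R_0 + \mathcal{B} + O(t^4)$, where the Bochner tensor $\mathcal{B}$ is $O(t^2)$. Hence
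$$\frac{F[K_t]}{F^0} - 1 = - \frac{d}{n} (S+n) + b |\mathcal{B}|^2 + O(t^6).$$
Applying this at a boundary point with $A \neq 0$, we obtain $\ell(F)/F^0 \ge - d\, \ell(S)/n > 0$. In both cases Theorem \ref{thm2} applies. Q.E.D.

\pfof{Theorem \ref{thm3}, (iv)}

Up to a constant, and up to terms at least quadratic in $\Rc + g$ and its derivatives, $F = \sigma_{k+1} - \Delta \sigma_k$ equals $q(\Delta) S$, where
$$q(x) = (-1)^k \left( \binom{n-1}{k} + \binom{n-1}{k-1} x \right).$$
So $F$ is nondegenerate. If $n=2$ then $k=1$, and $\ell(F) = \ell(\sigma_2) \neq 0$. If $n \ge 3$ then $\ell(F) = q(\mu) \ell(S)$ by (\ref{eqft}). This vanishes only when $n(n+1) = 3k(n-1)$. In that case $n-1$ divides $2$, so $(n,k) = (3,2)$. Q.E.D.

\pfof{Theorem \ref{thm3}, (v)}

By (\ref{eqf}), $\tilde g = (n+2) g + \partial \dbar f$. Its scalar curvature $\tilde S$ and Laplacian $\tilde \Delta$ therefore satisfy
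\begin{equation} \label{eqKF}
\tilde S + \frac{n}{n+2} = - \tilde \Delta \left( \frac{n+1}{n+2}\, f + \log \det \left( I + \frac{g^{-1} \partial \dbar f}{n+2} \right) \right).
\end{equation}
The right hand side is $-(n+2)^{-2} \Delta (\Delta + n + 1) f$, plus terms at least quadratic in the derivatives of $f$. Put
$$F = \det(g^{-1} \tilde g)^3 \left( \tilde S + \frac{n}{n+2} \right).$$
By the Cayley-Hamilton theorem this is a curvature invariant of $g$, and $q_F$ is a positive multiple of $x+n+1$. In particular $F$ is nondegenerate. If $\tilde S$ is constant, rescaling at a boundary point shows that its value is $-n/(n+2)$, and so $F[K]=0$.

If $n \ge 3$, then (\ref{eqft}) gives $\ell(F) = q_F(\mu) \ell(S)$. This is nonzero because $\mu > -2$, and Theorem \ref{thm2} applies.

If $n=2$ we use Lemma \ref{lemlow} directly. For the kernel $k_m$ and small $\rho$, the function $f$ is a convergent power series in $\rho^{3+m}$, which we take without constant term. It is not identically zero, because $S[k_m]$ is a nonconstant rational function of $\rho$. Let $c \rho^s$, with $c \neq 0$ and $s \ge 3$, be its leading term, and put $x = s(s-2)/3>0$. By (\ref{eqind}), the leading term of (\ref{eqKF}) as $\rho \rightarrow 0$ is $-c\, x(x+3) \rho^s/16$. So $F[k_m]$ is nonconstant for $m=0$ and for $m=1$. Hence $\partial \Omega$ is spherical, and Theorem \ref{thm1} completes the proof. Q.E.D.

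\end{document}
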